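\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assu}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
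\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bDe}{\boldsymbol{\Delta}}
\newcommand{\bGa}{\boldsymbol{\Gamma}}
\newcommand{\bPs}{\boldsymbol{\Psi}}
\newcommand{\bOm}{\boldsymbol{\Omega}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\FA}{F^{\mathcal{A}}}
\newcommand{\ic}{\mathbf{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}

\title{A short proof of the spectral limit theorem for linear time series
in moderately high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article gives a short proof of a theorem of Wang, Aue and Paul, which
identifies the almost sure limiting spectral distribution of the renormalized,
symmetrized sample autocovariance matrices of a $p$-dimensional linear process
observed at $n$ time points, when $p\to\infty$ and $p/n\to0$. The argument rests
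on one estimate: deleting an innovation vector changes the resolvent by order
$\sqrt{p/n}$ in trace norm. This yields both the concentration of the Stieltjes
transform and the equation for its limit. Processes of infinite order, with real
or complex innovations having four moments, are treated directly. Nothing is
truncated, and no Gaussian or circulant model is introduced. The Lipschitz
condition of the original theorem is not needed, and its decay condition on the
coefficients is reduced to summability.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The subject of this article is the bulk spectrum of
$\bC_\tau=\sqrt{n/p}\,(\bS_\tau-\mE[\bS_\tau])$, where $\bS_\tau$ is the
symmetrized lag-$\tau$ sample autocovariance matrix computed from $n$
observations of a $p$-dimensional linear process, and $p$ diverges more slowly
than $n$. For i.i.d.\ entries and $\tau=0$, \citet{BY} found the limiting
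spectral distribution (LSD) to be the semicircle law, and \citet{WP} treated
separable covariances. \citet{WAP} determined the LSD at every lag for linear
processes with Hermitian, simultaneously diagonalizable coefficient matrices.
Their main result (Theorem 2.2, together with its finite-order version,
Theorem 2.1) is reproved here. The numbering refers to the arXiv version of their
paper.

The original proof follows the plan that \citet{LAP} used for $p/n\to c>0$. A
Gaussian moving average is replaced with a circulant model, which is diagonalized
and analyzed row by row. The limiting kernel is constructed with the
Arzel\`a--Ascoli theorem and a separate tightness lemma. Infinite order is
reached through moving averages of growing order, and general innovations through
truncation of the entries and a third-order Lindeberg replacement. Recent work on
related models \citep{NAP,De} also settles the Gaussian case first and transfers
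the result afterwards. General transfer principles for sums of independent
matrices are due to \citet{BvH}; see also \citet{Tr}. A second approach goes
through moments and free probability. With it, \citet{BB} obtained LSDs for
symmetric polynomials in several sample autocovariance matrices when $p/n\to0$, a
wider problem that is not addressed here. The moment method is also used by
\citet{Di}, for independent entries with bounded moments of every order.

The contribution of this article is a proof that needs none of these reductions
and no combinatorics. When $p/n\to0$, the entire effect of one innovation vector
on $\bC_\tau$, summed over all the observations it enters, is small in trace
norm. One application of the resolvent identity therefore produces the limiting
equation. The terms that arise are products of two bilinear forms in the
innovations, so that four moments are enough. The outside results used are
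textbook ones: martingale convergence, the Azuma--Hoeffding inequality, the
contraction principle and the basic properties of Stieltjes transforms.

The individual devices are borrowed. Deleting a column, concentration of
quadratic forms and the martingale decomposition of the resolvent are standard
for independent observations \citep{BZ,BS}; closest in spirit is the short proof
of the Mar\v{c}enko--Pastur theorem by \citet{Ya}. Measuring temporal dependence
by altering a single innovation is the viewpoint of \citet{Wu}. Subtracting an
independent term inside an expectation is the opening move of the method of
\citet{St}, and related resolvent expansions appear in \citet{KKP}. The matrix
equation that results is that of an operator-valued semicircular element
\citep{HRS}. Contraction far from the real axis is used by \citet{WAP} for
uniqueness; here it gives existence and convergence as well.

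Section \ref{sec:main} contains the statements and the idea of the proof, and
Section \ref{sec:examples} some special cases. The theorem is proved in Section
\ref{sec:proof}. Three standard facts and the proof of a corollary are placed in
the Appendix.

\section{Main results}
\label{sec:main}

\subsection{Assumptions}

Consider the $p$-dimensional linear process
\begin{equation}\label{eq:process}
X_t=\sum_{\ell=0}^\infty\bA_\ell Z_{t-\ell},\qquad t\in\mZ.
\end{equation}
Limits are taken as $p\to\infty$, with $n=n(p)$ such that $p/n\to0$. As in the
Borel--Cantelli arguments of \citet{WAP}, almost sure statements refer to this
sequence indexed by $p$.

\begin{assu}\label{assu:Z}
The entries $Z_{jt}$ of the innovations $Z_t$ are real or complex, independent
over $j$ and $t$, and satisfy $\mE[Z_{jt}]=0$, $\mE[|Z_{jt}|^2]=1$ and
$\mE[|Z_{jt}|^4]\le\mu_4$ for a constant $\mu_4<\infty$.
\end{assu}

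\begin{assu}\label{assu:A}
There are continuous functions $f_\ell\colon\mR^{m_0}\to\mR$, $\ell\ge0$, not
depending on $p$, with the following properties.
\begin{itemize}
\item[{\bf A1}] For each $p$ there are a unitary matrix $\bU$ and points
$\bal_1,\ldots,\bal_p\in\mR^{m_0}$ such that
$\bA_\ell=\bU\,\mathrm{diag}(f_\ell(\bal_1),\ldots,f_\ell(\bal_p))\,\bU^*$ for
all $\ell$.
\item[{\bf A2}] The empirical distribution $\FA_p$ of $\bal_1,\ldots,\bal_p$
converges weakly to a probability distribution $\FA$.
\item[{\bf A3}] $\|f_\ell\|_\infty\le\bar a_\ell$, where
$L=\sum_{\ell\ge0}\bar a_\ell<\infty$.
\end{itemize}
\end{assu}

These conditions are implied by those of \citet{WAP}. That paper asks in addition
for identically distributed entries, a condition on their real and imaginary
parts, $\bA_0=\bI$ and, for infinite order, Lipschitz functions $f_\ell$ and
$\sum_\ell\ell^4\bar a_\ell<\infty$.

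\subsection{Result for linear processes}

Fix an integer $\tau\ge0$, put
\[
\bS_\tau=\frac1{2(n-\tau)}\sum_{t=\tau+1}^n
\big(X_tX_{t-\tau}^*+X_{t-\tau}X_t^*\big),
\qquad
\bC_\tau=\sqrt{\frac np}\,\big(\bS_\tau-\mE[\bS_\tau]\big),
\]
and let $\hat F_\tau$ be the empirical distribution of the eigenvalues of
$\bC_\tau$. The Stieltjes transform of a finite measure $\mu$ on $\mR$ is
$\int(x-z)^{-1}d\mu(x)$, for $z\in\mC^+=\{z\colon\Im z>0\}$. The limit is
expressed through
\[
\psi(\ba,\theta)=\bigg|\sum_{\ell=0}^\infty f_\ell(\ba)e^{\ic\ell\theta}\bigg|^2,
\qquad
\cR_\tau(\ba,\bb)=\frac1{2\pi}\int_0^{2\pi}
\cos^2(\tau\theta)\,\psi(\ba,\theta)\,\psi(\bb,\theta)\,d\theta .
\]
Both functions are continuous, with $0\le\psi\le L^2$ and $0\le\cR_\tau\le L^4$.
A function $\beta(z,\ba)$, measurable in $\ba$, is called a \emph{Stieltjes
kernel} if, for every $\ba\in\mathrm{supp}(\FA)$, the function $\beta(\cdot,\ba)$
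is the Stieltjes transform of a measure of mass
$\int\cR_\tau(\ba,\bb)\,d\FA(\bb)$.

\begin{thm}\label{thm:main}
Let Assumptions \ref{assu:Z} and \ref{assu:A} hold. Then exactly one Stieltjes
kernel $\beta_\tau$ satisfies
\begin{equation}\label{eq:beta}
\beta_\tau(z,\ba)=-\int\frac{\cR_\tau(\ba,\bb)\,d\FA(\bb)}{z+\beta_\tau(z,\bb)},
\qquad z\in\mC^+,\ \ba\in\mR^{m_0}.
\end{equation}
Almost surely, $\hat F_\tau$ converges weakly to the nonrandom probability
distribution $F_\tau$ with Stieltjes transform
\begin{equation}\label{eq:s}
s_\tau(z)=-\int\frac{d\FA(\bb)}{z+\beta_\tau(z,\bb)},\qquad z\in\mC^+.
\end{equation}
\end{thm}

Moving averages of order $q$ are the case $f_\ell=0$ for $\ell>q$.

\subsection{Intuition for independent observations}

Throughout, $\tr=p^{-1}\Tr$ is the normalized trace. Suppose for orientation that
$X_t=Z_t$ and $\tau=0$. Let $\bG=(\bC_0-z\bI)^{-1}$, and let $\bG_s$ be the same
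matrix with $Z_s$ set to zero, so that
$\bG-\bG_s=-(np)^{-1/2}\bG Z_sZ_s^*\bG_s$. As $Z_sZ_s^*-\bI$ is centered and
independent of $\bG_s$,
\begin{align*}
1+z\,\mE[\tr\bG]=\mE[\tr(\bC_0\bG)]
&=\frac1{\sqrt{np}}\sum_{s=1}^n
\mE\big[\tr\big((Z_sZ_s^*-\bI)(\bG-\bG_s)\big)\big]\\
&\approx-\frac1n\sum_{s=1}^n
\mE\bigg[\frac{Z_s^*\bG Z_s}{p}\cdot\frac{Z_s^*\bG_sZ_s}{p}\bigg].
\end{align*}
Because $\bG-\bG_s$ is of order $\sqrt{p/n}$, both factors are close to
$\mE[\tr\bG]$, and the equation of the semicircle law appears. Section
\ref{sec:proof} carries out this computation, with error bounds, for the process
\eqref{eq:process}.

\subsection{Approximately commuting coefficients}

Write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_1$ for the
trace norm, the sum of the singular values. Condition {\bf A1} enters only at the
end of the proof, and it is enough that it hold approximately.

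\begin{cor}\label{cor:approx}
Let Assumptions \ref{assu:Z} and \ref{assu:A} hold. Let $\bB_\ell$ be any
$p\times p$ matrices with $\sum_\ell\sup_p\|\bB_\ell\|<\infty$ and
$p^{-1}\|\bB_\ell-\bA_\ell\|_1\to0$ for each $\ell$. Then the conclusion of
Theorem \ref{thm:main} holds for the process $\sum_{\ell\ge0}\bB_\ell Z_{t-\ell}$.
\end{cor}

This contains Corollary 2.1 of \citet{WAP}, since their rank condition {\bf B3}
and their norm condition {\bf B4} each imply $p^{-1}\|\bB_\ell-\bA_\ell\|_1\to0$.
It also covers moving averages whose order tends to infinity with $p$, at any
rate. The proof is in Appendix \ref{app:cor}.

\section{Examples}
\label{sec:examples}

\begin{exa}
If $X_t=Z_t$, then $\cR_\tau$ equals $1$ for $\tau=0$ and $1/2$ for $\tau\ge1$,
and $F_\tau$ is the semicircle law with this variance. For $\tau=0$, this gives
the theorem of \citet{BY}, and that of \citet{Di} with bounded fourth moments in
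place of bounded moments of every order.
\end{exa}

\begin{exa}
Let $\bB=\bU\,\mathrm{diag}(g_B(\bal_1),\ldots,g_B(\bal_p))\,\bU^*$ with
$g_B\ge0$ bounded and continuous, and let $\bB^{1/2}$ be its nonnegative square
root. Theorem \ref{thm:main}, applied to the functions $\sqrt{g_B}f_\ell$, gives
the LSD for the process $\bB^{1/2}X_t$, with kernel
$g_B(\ba)g_B(\bb)\cR_\tau(\ba,\bb)$. This is the formula in Theorem 2.3 of
\citet{WAP}. There $g_B$ is only required to be measurable, but some regularity
is necessary. Indeed, if $\bal_j=j/p$ and $g_B=1+\mathbf{1}_{\mathbb{Q}}$, then
$\bB=2\bI$, although $g_B=1$ almost everywhere with respect to $\FA$.
\end{exa}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Sections \ref{sec:delete}--\ref{sec:equation} use no property of the coefficient
matrices other than $\|\bA_\ell\|\le\bar a_\ell$. Fix $z\in\mC^+$, let $v=\Im z$,
take $p$ so large that $n\ge\max\{p,2\tau\}$, and set
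\[
\epsilon=p^{-1/2}+(p/n)^{1/2}\to0 .
\]
The letter $K$ denotes constants that depend only on $v$, $L$ and $\mu_4$. The
symbol $O(x)$ stands for a number of modulus at most $Kx$, and $O_2(x)$ for a
random variable of $L^2$-norm at most $Kx$. In particular, such bounds are
uniform in all time indices. Sums over time indices run over $\mZ$, with
$\bA_\ell=\mathbf{0}$ and $\bar a_\ell=0$ for $\ell<0$. The series
$\sum_r\bar a_{t-r}\|Z_r\|$ converges almost surely and in $L^4$, which justifies
the interchanges of sums and expectations below.

\subsection{Deleting one innovation}
\label{sec:delete}

Let $\kappa(m)=\frac12(\mathbf{1}_{\{m=\tau\}}+\mathbf{1}_{\{m=-\tau\}})$ be the
Fourier coefficients of $\cos(\tau\theta)$. Put
$d_{tu}=\frac n{n-\tau}\kappa(t-u)$ for $1\le t,u\le n$, and $d_{tu}=0$
otherwise. With $\bGa_h=\mE[X_{t+h}X_t^*]=\sum_\ell\bA_{\ell+h}\bA_\ell^*$, one
has
\begin{equation}\label{eq:C}
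\bC_\tau=\frac1{\sqrt{np}}\sum_{t,u}d_{tu}\big(X_tX_u^*-\bGa_{t-u}\big),
\end{equation}
and the weights satisfy
\begin{equation}\label{eq:d}
d_{tu}=d_{ut}\ge0,\qquad\sum_td_{tu}\le2,\qquad\sum_{t,u}d_{tu}=n.
\end{equation}
Let $\xi_{ts}=\bA_{t-s}Z_s$ be the contribution of $Z_s$ to $X_t$, and let
$X_{ts}=X_t-\xi_{ts}$ be the rest. Replacing every $X_t$ in \eqref{eq:C} with
$X_{ts}$ gives a Hermitian matrix $\bC_\tau-\bDe_s$ that does not involve $Z_s$,
where
\begin{equation}\label{eq:Delta}
\bDe_s=\frac1{\sqrt{np}}\sum_{t,u}d_{tu}\big(X_t\xi_{us}^*+\xi_{ts}X_{us}^*\big).
\end{equation}
Define
\[
\bG=(\bC_\tau-z\bI)^{-1},\qquad
\bG_s=(\bC_\tau-\bDe_s-z\bI)^{-1},\qquad
\bM=\mE[\bG].
\]
These matrices have norm at most $1/v$, and $\bG-\bG_s=-\bG\bDe_s\bG_s$. Finally,
let $\rho_s=|p^{-1}\|Z_s\|^2-1|$ and $\rho_{rs}=(\rho_r+\rho_s)/2$. Since
$\mE[\rho_s^2]\le\mu_4/p$,
\begin{equation}\label{eq:rho}
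\|Z_r\|\,\|Z_s\|\le p\,(1+\rho_{rs}),\qquad\rho_{rs}=O_2(p^{-1/2}).
\end{equation}

\begin{lemma}\label{lem:delete}
There are numbers $0\le c_s\le K$ with $\sum_sc_s^2\le Kn$, and nonnegative
random variables $\eta_s=O_2(p^{-1/2})$, such that
\[
\|\bG-\bG_s\|\le\|\bG-\bG_s\|_1\le\sqrt{p/n}\;c_s(1+\eta_s).
\]
\end{lemma}

\begin{proof}
For vectors $x$ and $y$, $\|xy^*\|_1=\|x\|\|y\|$. Both $\|X_t\|$ and $\|X_{ts}\|$
are at most $\sum_r\bar a_{t-r}\|Z_r\|$. Hence \eqref{eq:Delta}, the symmetry of
$d_{tu}$ and \eqref{eq:rho} give
\[
\|\bG-\bG_s\|_1\le\frac{\|\bDe_s\|_1}{v^2}
\le\frac2{v^2}\sqrt{\frac pn}\,
\sum_{t,u,r}d_{tu}\,\bar a_{u-s}\,\bar a_{t-r}\,(1+\rho_{rs}).
\]
The right-hand side has the stated form, with
$c_s=2Lv^{-2}\sum_{t,u}d_{tu}\bar a_{u-s}$ and with $\eta_s$ a nonrandom convex
combination of the variables $\rho_{rs}$, $r\in\mZ$. By \eqref{eq:d},
$c_s\le4L^2/v^2$ and $\sum_sc_s=2L^2n/v^2$.
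\end{proof}

\subsection{Convergence of random part}
\label{sec:random}

\begin{lemma}\label{lem:conc}
Let $\bH$ be nonrandom with $\|\bH\|\le1$, and let $Y=\tr(\bG\bH)-\tr(\bM\bH)$.
Then $Y=O_2(p^{-1/2})$ and, for all $\delta>0$,
\[
\mP(|Y|>2\delta)\le4e^{-p\delta^2/K}+\frac K{p^2\delta^2}.
\]
\end{lemma}

\begin{proof}
Let $\mE_s$ denote conditional expectation given $(Z_r\colon r\le s)$. The
operators $\Pi_s=\mE_s-\mE_{s-1}$ are mutually orthogonal projections in $L^2$.
By backward martingale convergence and Kolmogorov's zero--one law,
$Y=\sum_{s\le n}\Pi_s\tr(\bG\bH)$ in $L^2$. Moreover, $\Pi_s\tr(\bG_s\bH)=0$,
because $\bG_s$ does not involve $Z_s$. By Lemma \ref{lem:delete}, one can write
$\tr((\bG-\bG_s)\bH)=y_s(1+\eta_s)$ with $|y_s|\le c_s/\sqrt{np}$. Thus
\[
Y=\sum_{s\le n}\Pi_sy_s+\sum_{s\le n}\Pi_s(y_s\eta_s)=Y'+Y''.
\]
Orthogonality gives $\mE[|Y'|^2]\le K/p$ and $\mE[|Y''|^2]\le K/p^2$, and the
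first claim follows. For the second, apply Chebyshev's inequality to $Y''$, and
Lemma \ref{lem:azuma} to the real and imaginary parts of $Y'$, whose martingale
differences are bounded by $2c_s/\sqrt{np}$.
\end{proof}

Say that a random vector $V$ has \emph{weight} $w$ if $V=\sum_r\bP_rZ_r$ with
nonrandom $p\times p$ matrices satisfying $\sum_r\|\bP_r\|\le w$. For instance,
$X_t$ and $X_{ts}$ have weight $L$, and $\xi_{ts}$ has weight $\bar a_{t-s}$.
Between two such vectors, the resolvent behaves like the nonrandom matrix $\bM$.

\begin{lemma}\label{lem:bilinear}
Let $V$ and $W$ have weights $w$ and $w'$, and let $\bG'$ be $\bG$ or any one of
the $\bG_k$. Then
\[
p^{-1}V^*\bG'W=\tr\big(\bM\,\mE[WV^*]\big)+ww'\,O_2(\epsilon),
\]
and the first term on the right has modulus at most $ww'/v$.
\end{lemma}

\begin{proof}
By linearity and the triangle inequality, it suffices to take $V=\bP Z_r$ and
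$W=\bQ Z_s$ with $\|\bP\|,\|\bQ\|\le1$ and $w=w'=1$. The first term on the right
is then $\mathbf{1}_{\{r=s\}}\tr(\bP^*\bM\bQ)$, of modulus at most $1/v$. The
norm $\|\bG'-\bG_s\|$ is at most $2/v$, and it is $O_2(\epsilon)$ by Lemma
\ref{lem:delete}. So, by \eqref{eq:rho},
\[
p^{-1}|V^*(\bG'-\bG_s)W|\le\|\bG'-\bG_s\|+2\rho_{rs}/v=O_2(\epsilon).
\]
Since $\bG_s$ does not involve $Z_s$, the variance bound of Lemma \ref{lem:quad}
gives
\[
p^{-1}V^*\bG_sW=\mathbf{1}_{\{r=s\}}\tr(\bP^*\bG_s\bQ)+O_2(p^{-1/2}).
\]
In this trace, $\bG_s$ can be replaced with $\bG$ by Lemma \ref{lem:delete}, and
then with $\bM$ by Lemma \ref{lem:conc}, each time at a cost of $O_2(\epsilon)$.
\end{proof}

\subsection{Deterministic equation}
\label{sec:equation}

Define
\[
\bPs(\theta)=\sum_h\bGa_he^{\ic h\theta},\qquad
\bOm=\frac1{2\pi}\int_0^{2\pi}
\cos^2(\tau\theta)\,\tr\big(\bM\bPs(\theta)\big)\,\bPs(\theta)\,d\theta .
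\]

\begin{lemma}\label{lem:equation}
Uniformly over nonrandom $\bH$ with $\|\bH\|\le1$,
\[
\tr\big((\bI+z\bM+\bOm\bM)\bH\big)\to0 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1:} From $\bI+z\bG=\bC_\tau\bG$ and \eqref{eq:C},
\begin{equation}\label{eq:start}
\tr\big((\bI+z\bM)\bH\big)=\frac1n\sum_{t,u}d_{tu}J_{tu},
\end{equation}
where
\[
J_{tu}=\sqrt{\frac np}\,\sum_s
\mE\Big[\tr\big((\xi_{ts}X_u^*-\bA_{t-s}\bA_{u-s}^*)\,\bG\bH\big)\Big].
\]
The matrix $\xi_{ts}X_u^*-\bA_{t-s}\bA_{u-s}^*$ has conditional mean zero given
$(Z_r\colon r\ne s)$. In the $s$th term, $\bG$ may therefore be replaced with
$\bG-\bG_s$. After this replacement, the matrices $\bA_{t-s}\bA_{u-s}^*$
contribute at most
\[
\sqrt{\frac np}\,\sum_s\bar a_{t-s}\,\bar a_{u-s}\,
\frac{\mE[\|\bG-\bG_s\|_1]}{p}\le\frac Kp,
\]
by Lemma \ref{lem:delete}. In the remaining part, insert
$\bG-\bG_s=-\bG\bDe_s\bG_s$ and \eqref{eq:Delta}. This gives
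\[
J_{tu}=-\sum_{s,t',u'}d_{t'u'}\,\mE\bigg[
\frac{X_u^*\bG X_{t'}}p\cdot\frac{\xi_{u's}^*\bG_s\bH\xi_{ts}}p
+\frac{X_u^*\bG\xi_{t's}}p\cdot\frac{X_{u's}^*\bG_s\bH\xi_{ts}}p
\bigg]+O(p^{-1}).
\]

\emph{Step 2:} Lemma \ref{lem:bilinear} applies to each of the four fractions.
Their leading terms are, in order,
\[
\tr(\bM\bGa_{t'-u}),\qquad
\tr(\bM\bH\bA_{t-s}\bA_{u'-s}^*),\qquad
\tr(\bM\bA_{t'-s}\bA_{u-s}^*),\qquad 0,
\]
the last because $X_{u's}$ does not involve $Z_s$. By the Cauchy--Schwarz
inequality, substituting the leading terms changes the expectation by at most
$K\epsilon\,\bar a_{t-s}(\bar a_{u'-s}+\bar a_{t'-s})$. By \eqref{eq:d},
\[
\sum_{s,t',u'}d_{t'u'}\,\bar a_{t-s}(\bar a_{u'-s}+\bar a_{t'-s})\le4L^2 .
\]
Since $\sum_s\bA_{t-s}\bA_{u'-s}^*=\bGa_{t-u'}$, it follows that
\[
J_{tu}=-\sum_{t',u'}d_{t'u'}\tr(\bM\bGa_{t'-u})\tr(\bM\bH\bGa_{t-u'})+O(\epsilon).
\]

\emph{Step 3:} Substitute this into \eqref{eq:start}, and put $h=t'-u$ and
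$k=t-u'$. Then
\begin{equation}\label{eq:omega}
\tr\big((\bI+z\bM)\bH\big)
=-\sum_{h,k}\omega_{hk}^{(n)}\tr(\bM\bGa_h)\tr(\bGa_k\bM\bH)+O(\epsilon),
\end{equation}
where $\omega_{hk}^{(n)}=n^{-1}\sum_{t,u}d_{tu}\,d_{u+h,t-k}\in[0,2]$. For fixed
$h$ and $k$, the restriction $1\le u+h,\,t-k\le n$ removes only a bounded number
of terms from this sum. Therefore
\[
\omega_{hk}^{(n)}\to\omega_{hk}=\sum_m\kappa(m)\kappa(h+k-m)
=\frac1{2\pi}\int_0^{2\pi}\cos^2(\tau\theta)\,e^{\ic(h+k)\theta}\,d\theta .
\]
The two traces in \eqref{eq:omega} are bounded by $\gamma_h/v$ and $\gamma_k/v$,
where $\gamma_h=\sum_\ell\bar a_{\ell+h}\bar a_\ell$ is summable and does not
depend on $p$ or $\bH$. By dominated convergence, $\omega_{hk}^{(n)}$ can be
replaced with $\omega_{hk}$, with an error that tends to zero uniformly in $\bH$.
The sum over $h$ and $k$ then equals $\tr(\bOm\bM\bH)$.
\end{proof}

\subsection{Existence, uniqueness and convergence}
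\label{sec:limit}

\emph{Step 1: Scalar form of the equation.} For bounded
$\varphi\colon\mR^{m_0}\to\mC$, write
\[
[\varphi]=\bU\,\mathrm{diag}(\varphi(\bal_1),\ldots,\varphi(\bal_p))\,\bU^*,
\qquad\text{and let}\qquad
\beta_{\tau,p}(z,\ba)=\tr\big(\bM\,[\cR_\tau(\ba,\cdot)]\big).
\]
The matrix $[\cR_\tau(\ba,\cdot)]$ is nonnegative definite, with norm at most
$L^4$. The spectral decomposition of $\bC_\tau$ thus shows that
$\beta_{\tau,p}(\cdot,\ba)$ is the Stieltjes transform of a measure of mass at
most $L^4$. In particular, $|z+\beta_{\tau,p}(z,\ba)|\ge v$. By {\bf A1},
$\bPs(\theta)=[\psi(\cdot,\theta)]$, and hence $\bOm=[\beta_{\tau,p}(z,\cdot)]$.
Lemma \ref{lem:equation}, applied to a multiple of
$[\varphi/(z+\beta_{\tau,p}(z,\cdot))]$, now gives
\begin{equation}\label{eq:scalar}
\sup_{\|\varphi\|_\infty\le1}\bigg|\tr(\bM[\varphi])
+\int\frac{\varphi(\bb)\,d\FA_p(\bb)}{z+\beta_{\tau,p}(z,\bb)}\bigg|\to0 .
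\end{equation}

\emph{Step 2: Convergence for $v>L^2$.} The bounded continuous functions
$\phi\colon\mR^{m_0}\to\mC$ with $\Im\phi\ge0$ form a complete metric space under
the supremum norm, and $\phi_p=\beta_{\tau,p}(z,\cdot)$ belongs to it. Define
\[
(T\phi)(\ba)=-\int\frac{\cR_\tau(\ba,\bb)\,d\FA(\bb)}{z+\phi(\bb)},
\]
and define $T_p$ in the same way with $\FA_p$. Both map this space into itself.
Both have Lipschitz constant at most $L^4/v^2<1$, because
\begin{equation}\label{eq:lip}
\big|(z+x)^{-1}-(z+y)^{-1}\big|\le v^{-2}|x-y|\qquad\text{if }\Im x,\Im y\ge0 .
\end{equation}
Let $\phi$ be the fixed point of $T$. The triangle inequality gives
\[
(1-L^4/v^2)\,\|\phi_p-\phi\|_\infty
\le\|\phi_p-T_p\phi_p\|_\infty+\|T_p\phi-T\phi\|_\infty .
\]
The first term on the right tends to zero by \eqref{eq:scalar}, applied to the
uniformly bounded functions $\cR_\tau(\ba,\cdot)$. By the definition of
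$\cR_\tau$, the second is at most
\[
\frac{L^2}{2\pi}\int_0^{2\pi}\bigg|\int\frac{\psi(\bb,\theta)}{z+\phi(\bb)}\,
d(\FA_p-\FA)(\bb)\bigg|\,d\theta,
\]
which tends to zero by {\bf A2} and dominated convergence. Hence $\phi_p\to\phi$
uniformly. Taking $\varphi=1$ in \eqref{eq:scalar}, and using \eqref{eq:lip} and
{\bf A2}, one also obtains $\tr\bM\to-\int(z+\phi)^{-1}d\FA$.

\emph{Step 3: Existence.} By Step 2 and Lemma \ref{lem:stieltjes}, the functions
$\beta_{\tau,p}(z,\ba)$, for each $\ba$, and $\tr\bM$ converge for every
$z\in\mC^+$. Their limits $\beta_\tau(z,\ba)$ and $s_\tau(z)$ are Stieltjes
transforms of measures of mass at most $L^4$ and $1$, respectively, and they
satisfy \eqref{eq:beta} and \eqref{eq:s} for $v>L^2$. As a pointwise limit,
$\beta_\tau$ is measurable in $\ba$, and $|z+\beta_\tau(z,\ba)|\ge v$. Both sides
of \eqref{eq:beta} and \eqref{eq:s} are therefore analytic in $z$, so the
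equations hold on all of $\mC^+$. Now put $z=\ic v$, multiply the equations by
$-\ic v$ and let $v\to\infty$. Since $|\beta_\tau(z,\ba)|\le L^4/v$, the two
masses are found to be $\int\cR_\tau(\ba,\bb)\,d\FA(\bb)$ and $1$. Thus
$\beta_\tau$ is a Stieltjes kernel, and $s_\tau$ is the transform of a
probability distribution $F_\tau$.

\emph{Step 4: Uniqueness.} Let $\beta'$ be another Stieltjes kernel solving
\eqref{eq:beta}, and let $D$ be the supremum of
$|\beta'(z,\ba)-\beta_\tau(z,\ba)|$ over $\ba\in\mathrm{supp}(\FA)$. Then
$D\le2L^4/v<\infty$, and \eqref{eq:lip} gives $D\le L^4v^{-2}D$. So $D=0$ for
$v>L^2$. By analyticity the two kernels agree on
$\mC^+\times\mathrm{supp}(\FA)$, and then \eqref{eq:beta} shows that they agree
for every $\ba$.

\emph{Step 5: Almost sure convergence.} The Stieltjes transform of $\hat F_\tau$
is $\tr\bG$. The tail bound in Lemma \ref{lem:conc}, with $\bH=\bI$, is summable
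in $p$. By the Borel--Cantelli lemma and Step 3, almost surely
$\tr\bG\to s_\tau(z)$ for all $z$ in a countable dense subset of $\mC^+$. By
Lemma \ref{lem:stieltjes}, $\hat F_\tau$ then converges vaguely to $F_\tau$. The
convergence is weak because $F_\tau$ has mass one. This proves Theorem
\ref{thm:main}. \qed

\appendix

\section{Technical lemmas}

\begin{lemma}\label{lem:quad}
Under Assumption \ref{assu:Z}, let the $p\times p$ matrix $\bN$ be a function of
$(Z_k\colon k\ne s)$ with $\|\bN\|\le1$. Then, for every $r$,
\[
\mE\big[|Z_r^*\bN Z_s-\mathbf{1}_{\{r=s\}}\Tr\bN|^2\big]\le2\mu_4\,p .
\]
\end{lemma}

\begin{proof}
Integrate over $Z_s$ first. For $r\ne s$, the left-hand side equals
$\mE[\|\bN^*Z_r\|^2]\le p$. For $r=s$, the variable is
\[
\sum_jN_{jj}(|Z_{js}|^2-1)
+\sum_{j<k}\big(N_{jk}\bar Z_{js}Z_{ks}+N_{kj}\bar Z_{ks}Z_{js}\big).
\]
Given $\bN$, these summands are orthogonal. The conditional second moment is
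therefore at most
$\mu_4\sum_j|N_{jj}|^2+2\sum_{j\ne k}|N_{jk}|^2\le2\mu_4p$.
\end{proof}

\begin{lemma}[Azuma--Hoeffding inequality; \citealp{Az}]\label{lem:azuma}
If $D_i$ are finitely many real martingale differences with $|D_i|\le b_i$ for
constants $b_i$, then, for all $\delta>0$,
\[
\mP\Big(\Big|\sum_iD_i\Big|>\delta\Big)
\le2\exp\Big(-\frac{\delta^2}{2\sum_ib_i^2}\Big).
\]
By passage to the limit, the same holds for series converging in $L^2$.
\end{lemma}

\begin{lemma}\label{lem:stieltjes}
Let $\mu_p$ be measures on $\mR$ of mass at most $m$, whose Stieltjes transforms
converge on a set with an accumulation point in $\mC^+$. Then $\mu_p$ converges
vaguely to a measure $\mu$ of mass at most $m$, and the transforms converge on
$\mC^+$ to the transform $s_\mu$ of $\mu$. Moreover,
$\mu(\mR)=\lim_{v\to\infty}-\ic v\,s_\mu(\ic v)$.
\end{lemma}

\begin{proof}
By Helly's theorem, every subsequence has a vaguely convergent subsequence. Along
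it the transforms converge, since $(x-z)^{-1}$ vanishes as $|x|\to\infty$. By the
identity theorem all limit points have the same transform, so they coincide by
Stieltjes inversion. The last formula follows from dominated convergence.
\end{proof}

\section{Proof of Corollary \ref{cor:approx}}
\label{app:cor}

Sections \ref{sec:delete}--\ref{sec:equation} apply to the process with
coefficients $\bB_\ell$. For this process,
$\bPs(\theta)=(\sum_\ell\bB_\ell e^{\ic\ell\theta})
(\sum_\ell\bB_\ell e^{\ic\ell\theta})^*$, and dominated convergence gives
\[
\sup_\theta\frac1p\big\|\bPs(\theta)-[\psi(\cdot,\theta)]\big\|_1
\le\Big(L+\sum_\ell\|\bB_\ell\|\Big)\sum_\ell\frac1p\|\bB_\ell-\bA_\ell\|_1\to0 .
\]
Lemma \ref{lem:equation} thus remains true when $\bPs(\theta)$ is replaced with
$[\psi(\cdot,\theta)]$ in the definition of $\bOm$. Section \ref{sec:limit} then
applies without change. \qed

\end{document}
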